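# Searching for Many Mobile Users: The Approximability of the Conference Call Problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

A cellular system is considered in which $m$ users occupy independent random locations among $n$ cells. To set up a conference call, the system must find every user by paging cells in at most $d$ rounds. One page serves all users, so their searches interact. The objective is to minimize the expected paging cost.

For policies that fix the paging order in advance and cells of equal cost, a polynomial time approximation scheme is presented for arbitrary $m$ and $d$. The best previous ratio in this generality was $e/(e-1)$, and a scheme was known only for constant $m$ and $d$. A fully polynomial scheme is ruled out unless P = NP. For adaptive policies with no deadline, a 4-approximation is presented for arbitrary costs, and the problem is shown to be APX-hard. With a deadline, an $O(d\log d/\log\log d)$-approximation is presented, and a ratio of $d/2-1$ is shown to be NP-hard. The adaptive guarantees rest on bounding how strongly the decision to page one cell can be correlated with many independent users.

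## 1 Introduction

A cellular network knows the position of an idle user only statistically. When a call arrives, it pages cells until the user responds. Paging every cell at once is fast but wastes bandwidth, while paging the likely cells first saves bandwidth and adds delay. For one user this trade-off is well understood [9, 16].

A conference call requires several users to be found. Bar-Noy and Malewicz [5] formulated the resulting problem for *oblivious* policies, which page a predetermined sequence of groups of cells and stop once everyone has responded. They proved that it is NP-hard and gave an $e/(e-1)$-approximation. Epstein and Levin [7] gave a polynomial time approximation scheme (PTAS) when the numbers of users and rounds are both constant. These results leave two questions open. Does the general problem have a PTAS? And how well can one approximate the best *adaptive* policy, which chooses each round after seeing who has responded?

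We answer the first question affirmatively. For the second, we determine the best ratio up to a constant factor when there is no deadline, and up to a factor $O(\log d/\log\log d)$ for every fixed deadline $d$.

**Technical Hurdles and Contributions:** In the oblivious problem, the probability of finishing is a product of $m$ terms, and tracking the terms separately takes time exponential in $m$. We instead guess the value of the whole product in each round, which leaves a convex feasibility problem. A fractional solution can then be rounded with a small additive loss.

The adaptive problem has $n^m$ possible outcomes. The search cost of any single user is a lower bound on the optimum, but these bounds cannot be added, since one page may serve many users. We show that they can be added, up to a constant factor, once the frequently paged cells are paid for separately. The reason is that a rare event, here the paging of a particular cell, can be strongly correlated with independent events only if their total probability is small.

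A deadline creates a different difficulty. A user with more candidate locations than rounds needs one of them to be paged ahead of its turn. Choosing these locations for all users together is a covering problem, and this makes a ratio linear in $d$ unavoidable.

**Summary of Contributions:** The number of users is part of the input throughout.

1. For oblivious policies and unit costs, we give a deterministic PTAS for arbitrary $d$. There is no fully polynomial scheme (FPTAS) even for $d=2$, unless P = NP (Section 4).
2. For adaptive policies with no deadline, we give a deterministic 4-approximation for arbitrary costs. The problem is APX-hard even for unit costs. For unit costs, $1+\lceil\log_2(n+1)\rceil$ rounds suffice for ratio 8 (Section 5).
3. For adaptive policies with deadline $d$, we give a deterministic $O(d\log d/\log\log d)$-approximation for arbitrary costs. For every fixed $d\ge4$ and $\epsilon>0$, the ratio $d/2-1+1/(2d)-\epsilon$ is NP-hard even for unit costs (Section 6).

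## 2 Related Literature

We begin with the search for one user. With no deadline, it is optimal to page in decreasing order of probability per unit cost, which is Smith's rule [19]. With a deadline and unit costs, a dynamic program splits this order into rounds [9, 16]. With several users the preferred orders disagree. Searching for each user separately is an $m$-approximation, and Example 5.1 shows that its ratio is unbounded.

The closest works are [5, 7], which concern oblivious policies. A variant in which each request names both a user and a cell is studied in [6]; in our model a page is shared by all users. Search theory has treated the problem of finding one of many objects [3, 18], and of finding all objects placed by an adversary [15]. We require all objects to be found and allow each its own distribution.

Adaptive submodularity [8] provides general methods for adaptive covering, with ratios that grow with the range of the covering objective. We know of no earlier constant ratio for the adaptive conference call problem with an unbounded number of users.

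Several of our tools come from other problems. Guha, Munagala and Sarkar [10] bound an adaptive optimum by mixing restricted policies, with weights taken from the action probabilities of the optimal policy. Policies that query a fixed set and then finish adaptively are used by Bampis et al. [4] for graph orientation. Our variance bound is the standard inequality for the Hájek projection [12]. The convexity of the quadratic form associated with Smith's rule is used in scheduling by Skutella [17]. Rounding along directions of concavity is the principle of pipage rounding [1].

## 3 System Model and Problem Definition

There are $n$ cells and $m$ users. Paging cell $j$ costs $c_j>0$ and reveals which users are in it. User $i$ occupies cell $\ell_i$, where $\Pr[\ell_i=j]=p_{ij}$. The locations are independent and do not change during the search. All data are rational. Let $\Gamma_i=\{j:p_{ij}>0\}$. We assume that every cell belongs to some $\Gamma_i$, and that $d\le n$.

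**Definition 3.1.** *A **policy** pages a set of new cells, possibly empty, in each of $d$ rounds. The set may depend on all earlier responses. Every occupied cell must be paged by the end of round $d$. The **cost** of the policy is the expected total cost of the paged cells.*

Randomization cannot lower the optimal cost, so we consider deterministic policies.

**Definition 3.2.** *An **oblivious policy** is given by a chain $\emptyset=L_0\subseteq L_1\subseteq\dots\subseteq L_D=[n]$ with $D\le d$. In round $r$ it pages $L_r\setminus L_{r-1}$, unless all users have been found.*

**Problem 1.** *For unit costs, find an oblivious policy of minimum cost.*

**Problem 2.** *For $d=n$, so that the deadline is no restriction, find a policy of minimum cost. Denote this cost by* OPT.

**Problem 3.** *For a given $d$, find a policy of minimum cost. Denote this cost by $\mathrm{OPT}_d$.*

Our hardness results concern approximating the optimal cost. They use unit costs, for which the cost of an efficiently executable policy can be estimated by simulation. Hence computing such a policy within the hard ratios would imply NP ⊆ BPP.

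**Silent Runs:** Fix a policy and a user $i$. The *silent run* for $i$ executes the policy with the true responses of all other users and no response from $i$, until all of $\Gamma_i$ has been paged. For $j\in\Gamma_i$, let $R_i(j)$ be the round in which this run pages $j$. For the actual run and $k\in\Gamma_i$, write

$$x_j=\Pr[j\text{ is paged}],\qquad a_{ijk}=\Pr[j\text{ is paged}\mid \ell_i=k].$$

**Lemma 3.1.** *The rounds $R_i(j)$ are well defined, at most $d$, and independent of $\ell_i$. If $\ell_i=k$, the actual run and the silent run page the same sets in rounds $1,\dots,R_i(k)$. Consequently, for $j,k\in\Gamma_i$,*

$$a_{ijk}\ge\Pr[R_i(j)\le R_i(k)].$$

*Proof.* Fix $k\in\Gamma_i$. Until $k$ is paged, the silent run receives the same responses as the run with $\ell_i=k$. It therefore makes the same choices, up to and including the round that pages $k$. That round is at most $d$. The silent run is a function of the other users' locations alone. □

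## 4 The Oblivious Problem

We first extend the cost to fractional schedules and show how to round them. We then find a good fractional schedule by enumeration and linear programming.

Let $y\in[0,1]^n$ record the extent to which each cell is still unpaged. Define

$$q_i(y)=\sum_jp_{ij}y_j,\qquad \phi(y)=1-\prod_i(1-q_i(y)),\qquad \mu(y)=\sum_iq_i(y),\qquad N(y)=\sum_j(1-y_j).$$

Let $g(q)=-\ln(1-q)$ and $\Lambda(y)=\sum_ig(q_i(y))$. Then $\phi=1-e^{-\Lambda}$ and $\mu\le\Lambda$. For a set $L$, we evaluate these functions at the indicator of its complement. Thus $\phi(L)$ is the probability that some user lies outside $L$.

**Definition 4.1.** *A **fractional schedule** is a sequence $Y$ of vectors $\mathbf 1=y^0\ge y^1\ge\dots\ge y^D=\mathbf 0$. Its cost is*

$$C(Y)=\sum_{r=1}^D\sum_k(y_k^{r-1}-y_k^r)\,\phi(y^{r-1}).\tag{1}$$

An integral schedule is an oblivious policy, and (1) is then its cost.

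**Lemma 4.1.** *Let $1\le\rho\le D$, and suppose that $y^0,\dots,y^{\rho-1}$ are integral. In polynomial time we can find an oblivious policy with at most $D$ rounds and cost at most $C(Y)+\mu(y^\rho)$.*

*Proof.* Fix a cell $j$ and let $s_j=\sum_ip_{ij}$. The derivative

$$\frac{\partial\phi}{\partial y_j}=\sum_ip_{ij}\prod_{i'\ne i}(1-q_{i'}(y))$$

lies in $[0,s_j]$ and is non-increasing in $y_j$. So $\phi$ is concave in $y_j$.

Draw a round $R$ with $\Pr[R=r]=y_j^{r-1}-y_j^r$, and replace each $y_j^r$ by $\mathbf 1[R>r]$. This preserves the mean of every coordinate. By concavity, the terms of (1) with $k\ne j$ do not increase in expectation. The terms with $k=j$ increase in expectation by at most

$$\sum_r\Pr[R=r]\,s_j(1-y_j^{r-1}).$$

If $r\le\rho$ and $\Pr[R=r]>0$, then $y_j^{r-1}=1$. The increase is therefore at most $s_j\Pr[R>\rho]=s_jy_j^\rho$.

Choose the best value of $R$ in its support. The other cells are unchanged, and $y^0,\dots,y^{\rho-1}$ remain integral. Doing this for each cell in turn adds at most $\sum_js_jy_j^\rho=\mu(y^\rho)$. □

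Fix a rational $\epsilon\in(0,1/2]$.

**Lemma 4.2.** *There is a strictly increasing chain with $D\le d$, of cost at most $(1+\epsilon)/(1-\epsilon)$ times the optimum, with the following two properties for $1\le r<D$. First, $\phi(L_r)\le1-\epsilon$. Second, the integers $\lceil\log_{1+\epsilon}|L_r|\rceil$ are distinct.*

*Proof.* Take an optimal chain without repeated sets, and delete its nonempty sets with $\phi>1-\epsilon$. Each affected cell was already paged with probability more than $1-\epsilon$, so the cost grows by a factor of at most $1/(1-\epsilon)$.

Among the remaining proper nonempty sets with the same value of $\lceil\log_{1+\epsilon}|L|\rceil$, keep only the largest. The cost of a chain is the expected size of its first set that contains all users. This step therefore loses a factor of at most $1+\epsilon$. □

Fix a function $\tilde g$ that is the maximum of finitely many rational affine functions and satisfies $g/(1+\epsilon)\le\tilde g\le g$ on $[0,1-\epsilon]$. The line $q$ serves near zero, and rational lines slightly below tangents of $g$ serve on the rest of the interval. The function $\tilde g$ depends only on $\epsilon$.

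> **OBLIVIOUS($\epsilon$)**
>
> 1. Guess the following data about the chain of Lemma 4.2.
>    - The number of rounds $D$.
>    - The first index $\rho$ with $|L_\rho|\ge\epsilon^{-2}$ (take $\rho=D$ if there is none), and the sets $L_1,\dots,L_{\rho-1}$.
>    - For $1\le r<D$, the least power $\bar N_r$ of $1+\epsilon$ with $\bar N_r\ge|L_r|$.
>    - For $1\le r<D$, the least $\lambda_r\ge\Lambda(L_r)$ of the form $(\epsilon/n)(1+\epsilon)^t$, with $t\ge0$ an integer.
> 2. By linear programming, find a fractional schedule that agrees with the guessed sets and satisfies, for $1\le r<D$,
>    $$N(y^r)\le\bar N_r,\qquad q_i(y^r)\le1-\epsilon\ \ \forall i,\qquad\sum_i\tilde g(q_i(y^r))\le\lambda_r.$$
> 3. Round the schedule using Lemma 4.1. Return the cheapest policy over all feasible guesses.

**Theorem 4.3.** OBLIVIOUS($\epsilon$) *is a $(1+O(\epsilon))$-approximation for Problem 1. It solves $(n/\epsilon)^{O(1/\epsilon^2)}$ linear programs, each of polynomial size for fixed $\epsilon$.*

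*Proof.* We have $\Lambda(L_r)\le\ln(1/\epsilon)$ for $r\ge1$. Thus $(\bar N_r)$ and $(\lambda_r)$ are monotone sequences whose lengths and numbers of possible values are $O(\epsilon^{-1}\log(n/\epsilon))$. There are $(n/\epsilon)^{O(1/\epsilon)}$ such sequences, and $n^{O(1/\epsilon^2)}$ choices for the small sets.

Consider the correct guess, and let $C'\ge1$ be the cost of the chain. The chain itself satisfies the linear program. Let $Y$ be any solution. For $1\le r<D$ we have $\Lambda(y^r)\le(1+\epsilon)\lambda_r$ and $\lambda_r\le(1+\epsilon)\Lambda(L_r)+\epsilon/n$. Since $1-e^{-t}$ is concave and vanishes at zero,

$$\phi(y^r)\le f_r:=1-e^{-(1+\epsilon)\lambda_r}\le(1+\epsilon)^2\phi(L_r)+2\epsilon/n.$$

Set $f_0=1$ and $f_D=0$. The sequence $(f_r)$ is non-increasing. Summing by parts twice gives

$$
\begin{aligned}
C(Y)&\le\sum_r\big(N(y^r)-N(y^{r-1})\big)f_{r-1}=\sum_rN(y^r)(f_{r-1}-f_r)\\
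&\le(1+\epsilon)\sum_r|L_r|(f_{r-1}-f_r)=(1+\epsilon)\sum_r(|L_r|-|L_{r-1}|)f_{r-1}\\
&\le(1+\epsilon)\big((1+\epsilon)^2C'+2\epsilon\big).
\end{aligned}
$$

It remains to bound the rounding loss, which is zero if $\rho=D$. Otherwise, every cell of $L_\rho$ is paged with probability at least $\phi(L_\rho)$, so $C'\ge\phi(L_\rho)/\epsilon^2$. Hence

$$\Lambda(L_\rho)\le\frac{\phi(L_\rho)}{1-\phi(L_\rho)}\le\frac{\phi(L_\rho)}{\epsilon}\le\epsilon C'.$$

It follows that $\mu(y^\rho)\le(1+\epsilon)\lambda_\rho\le(1+\epsilon)^2\epsilon C'+2\epsilon$. The rounded policy costs $(1+O(\epsilon))C'$, and Lemma 4.2 completes the proof. □

We next show that the running time cannot be made polynomial in $1/\epsilon$.

**Theorem 4.4.** *Problem 1 has no FPTAS for $d=2$, unless* P = NP.

*Proof.* It is NP-hard to decide whether a graph of maximum degree 3 has an independent set of a given size $k\ge2$ [2]. Create a cell for each vertex and one home cell. Let $\alpha=1/(3k+1)$.

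For each edge, create a user who is at each endpoint with probability $\alpha$ and at home otherwise. For each vertex $v$, create $3-\deg(v)$ users who are at $v$ with probability $\alpha$ and at home otherwise. One further user is always at home.

A policy that leaves the set $U$ for round two costs $n-|U|F$, where $F$ is the probability that $U$ is unoccupied. If $U$ contains the home cell then $F=0$. Otherwise let $e(U)$ count the edges inside $U$. Since $1-2\alpha=(1-\alpha)^2(1-1/(9k^2))$,

$$|U|F=\psi(|U|)\Big(1-\frac1{9k^2}\Big)^{e(U)},\qquad \psi(u)=u\beta^{-u},\qquad\beta=\Big(1+\frac1{3k}\Big)^3.$$

We have $\psi(u+1)/\psi(u)=(1+1/u)/\beta$ and

$$1+\frac1k+\frac1{3k^2}\le\beta\le1+\frac1{k-1}-\frac1{2k^2}.$$

Hence $\psi(u)\le(1-1/(9k^2))\psi(k)$ for every integer $u\ne k$. Also $\psi(k)\ge k/e$. The optimum is therefore $n-\psi(k)$ if the independent set exists, and is larger by at least $1/(9ek)$ otherwise. An FPTAS would distinguish the two cases. □

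## 5 The Adaptive Problem without a Deadline

We now allow arbitrary costs and address Problem 2. We first show that two natural approaches fail.

**Example 5.1.** *Let each user be in a private cell of cost 1 with probability $\delta$, and in a common cell otherwise.*

*If the common cell costs 1 and $\delta=1/m$, then paging it first and continuing only for the missing users costs 2. An oblivious policy pages each of its first $\lfloor m/2\rfloor$ private cells with probability at least $1-e^{-1/2}$, and so costs $\Omega(m)$.*

*If the common cell costs $\sqrt m$ and $\delta=1/\sqrt m$, the same adaptive policy costs $2\sqrt m$. But the optimal order for each user alone starts with the private cell, so following these orders costs at least $m$.*

### 5.1 The Roadmap and the Main Results

The example suggests paging some cells unconditionally and then treating the users separately.

> **SWEEP($S$)**
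>
> 1. Page every cell of $S$.
> 2. For each user $i$, list $\Gamma_i\setminus S$ in non-increasing order of $p_{ij}/c_j$.
> 3. Consider the users in turn. While the current user is missing, page the first unpaged cell on its list.

**Definition 5.1.** *For cells $j$ and $k$, possibly equal, let $w_{jk}=\sum_i\min(c_jp_{ik},c_kp_{ij})$. For $y\in[0,1]^n$, let*

$$G(y)=\sum_jc_j(1-y_j)+\sum_jw_{jj}y_j+\frac12\sum_{j,k}w_{jk}y_jy_k,$$

*where the last sum is over all ordered pairs, including $j=k$.*

Here $y_j$ is the extent to which $j$ is left out of $S$. The next theorem, proved in Section 5.2, compares $G$ with the optimal adaptive policy.

**Theorem 5.1** (Structure Theorem)**.** *There is a $y\in[0,1]^n$ with $G(y)\le4\,\mathrm{OPT}$.*

Section 5.3 proves the algorithmic counterpart.

**Theorem 5.2.** *In polynomial time we can find a set $S$ for which* SWEEP($S$) *costs at most $\min_yG(y)$.*

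Together these give the main result of this section.

**Theorem 5.3.** *Problem 2 has a deterministic polynomial time 4-approximation.*

Section 5.4 shows that the ratio cannot be brought arbitrarily close to one.

**Theorem 5.4.** *For some constant $\epsilon>0$, approximating* OPT *within $1+\epsilon$ is NP-hard, even with unit costs and at most four possible locations per user.*

### 5.2 Proof of the Structure Theorem

Let $x_j$ and $a_{ijk}$ refer to an optimal policy, so that $\mathrm{OPT}=\sum_jc_jx_j$. We use two facts. The first follows from Lemma 3.1: for $j,k\in\Gamma_i$,

$$a_{ijj}=1,\qquad a_{ijk}+a_{ikj}\ge1.\tag{2}$$

Thus, if two cells are rarely paged, placing user $i$ in one of them makes the other much more likely to be paged. The second fact limits how often this can happen to a given cell.

**Lemma 5.5.** *For every cell $j$,*

$$\sum_i\sum_{k\in\Gamma_i}p_{ik}(a_{ijk}-x_j)^2\le x_j(1-x_j).$$

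*Proof.* Let $X=\mathbf 1[j\text{ is paged}]-x_j$ and $X_i=\mathbb E[X\mid\ell_i]$. The $X_i$ are independent with mean zero, and $\mathbb E[XX_i]=\mathbb E[X_i^2]$. Hence

$$0\le\mathbb E\Big[\Big(X-\sum_iX_i\Big)^2\Big]=x_j(1-x_j)-\sum_i\mathbb E[X_i^2].$$

The last sum is the left side of the claim. □

*Proof of Theorem 5.1.* Set $y_j=\max(0,1-2x_j)$. The first sum in $G(y)$ is at most $2\,\mathrm{OPT}$. We bound the other two sums one user at a time. User $i$ contributes to $w_{jk}$ only when $j,k\in\Gamma_i$.

For distinct $j,k\in\Gamma_i$, we claim that

$$\min(c_jp_{ik},c_kp_{ij})\,y_jy_k\le2c_jp_{ik}(a_{ijk}-x_j)^2+2c_kp_{ij}(a_{ikj}-x_k)^2.\tag{3}$$

We may assume $y_j,y_k>0$. By (2),

$$(a_{ijk}-x_j)+(a_{ikj}-x_k)\ge1-x_j-x_k=\frac{y_j+y_k}2\ge\sqrt{y_jy_k}.$$

Squaring and using $(u+v)^2\le2u^2+2v^2$ gives (3).

For the diagonal terms, we claim that

$$c_jp_{ij}\big(y_j+y_j^2/2\big)\le2c_jp_{ij}(a_{ijj}-x_j)^2.\tag{4}$$

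This is trivial if $y_j=0$. Otherwise $2(1-x_j)^2=(1+y_j)^2/2\ge y_j+y_j^2/2$.

Sum (3) over unordered pairs and (4) over cells, and then sum over users. The left sides add up to the last two sums in $G(y)$. By Lemma 5.5, the right sides add up to at most $2\sum_jc_jx_j(1-x_j)\le2\,\mathrm{OPT}$. □

### 5.3 The Policy SWEEP($S$): Proof of Theorem 5.2

If user $i$ is in a cell $k\notin S$, the cells paged on its behalf lie in the prefix of its list ending at $k$. If $j$ precedes or equals $k$ on this list, then $c_jp_{ik}=\min(c_jp_{ik},c_kp_{ij})$. Adding the expected costs of these prefixes to the cost of $S$ gives the upper bound

$$H(S)=\sum_{j\in S}c_j+\sum_{\substack{j\le k\\ j,k\notin S}}w_{jk}.$$

The multilinear function

$$\tilde H(y)=\sum_jc_j(1-y_j)+\sum_jw_{jj}y_j+\sum_{j<k}w_{jk}y_jy_k$$

equals $H(S)$ when $y$ is the indicator of the complement of $S$. It satisfies $\tilde H\le G$. Starting from any $y$, we can move each coordinate in turn to 0 or 1 without increasing $\tilde H$.

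It therefore suffices to minimize $G$. The identity

$$\sum_{j,k}w_{jk}y_jy_k=\sum_i\int_0^\infty\Big(\sum_{j:\,p_{ij}/c_j>t}c_jy_j\Big)^2dt$$

shows that $G$ is convex. A convex quadratic with rational coefficients can be minimized exactly over a box in polynomial time [14]. □

**Corollary 5.6.** *For unit costs and $d\ge1+\lceil\log_2(n+1)\rceil$, Problem 3 has a polynomial time 8-approximation.*

*Proof.* Page $S$ in the first round. In round $r+1$, page positions $2^{r-1},\dots,2^r-1$ on the list of every missing user. A user at position $t$ causes fewer than $2t$ pages. The cost is at most $2H(S)\le8\,\mathrm{OPT}\le8\,\mathrm{OPT}_d$. □

### 5.4 Proof of Theorem 5.4

Take a graph with $\nu$ vertices, maximum degree 3 and no isolated vertex. Its vertex cover number $\kappa$ is at least $\nu/4$, and is NP-hard to approximate within some constant larger than one [2].

Following Karp [13], form a digraph with an arc $v^-\to v^+$ for each vertex $v$, and arcs $u^+\to v^-$ and $v^+\to u^-$ for each edge $uv$. It has $n=2\nu$ vertices and $A\le4\nu$ arcs. All in-degrees and out-degrees are at most 3.

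The maximum number of forward arcs in a linear order is $M=A-\kappa$. Indeed, deleting the arcs $v^-\to v^+$ of a vertex cover leaves an acyclic digraph. Conversely, every edge gives a directed 4-cycle, so the heads of the backward arcs of any order identify a vertex cover.

Fix $\eta\in(0,1/12]$. Each vertex $b$ of the digraph gives a cell and a user. User $b$ is in cell $h$ with probability $\eta$ for each arc $h\to b$, and otherwise is *at home* in cell $b$. We claim that

$$(1-12\eta)\eta M\le n-\mathrm{OPT}\le\frac{\eta M}{1-3\eta}.\tag{5}$$

For the lower bound, page the cells in an order with $M$ forward arcs, skipping cell $b$ if user $b$ has been found. Afterwards, page the remaining possible locations of any missing users. Let $h\to b$ be a forward arc. Cell $b$ is never paged if user $b$ is in $h$, user $h$ is at home, and the users of all out-neighbors of $b$ are at home. This event has probability at least $\eta(1-12\eta)$. For fixed $b$, the events for different $h$ are disjoint.

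For the upper bound, consider any policy. Order the cells by the round in which they are paged, breaking ties arbitrarily and putting unpaged cells last. If $b$ is never paged, then $\ell_b=h$ and $R_b(h)<R_b(b)$ for some arc $h\to b$. The event $R_b(h)<R_b(b)$ is independent of $\ell_b$. Together with $\ell_b=b$, it implies that $h$ precedes $b$. Thus

$$\Pr[b\text{ is not paged}]\le\frac{\eta}{1-3\eta}\sum_{h\to b}\Pr[h\text{ precedes }b].$$

Summing over $b$ proves (5).

By (5), the quantity $(n-\mathrm{OPT})/\eta$ is within $48\eta\nu$ of $M$. A $(1+\eta^2)$-approximation of OPT therefore determines $\kappa$ up to an additive error of $50\eta\nu\le200\eta\kappa$. A sufficiently small constant $\eta$ gives the theorem. □

## 6 The Adaptive Problem with a Deadline

We now address Problem 3. Let $\tau$ be the least positive integer with $2^\tau/\tau!\le1/(2d)$, so that $\tau=O(\log d/\log\log d)$ as $d$ grows.

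### 6.1 Roadmap and Main Results

**Step 1: A linear program.** For each user $i$, each $j\in\Gamma_i$ and $0\le r\le d$, introduce a variable $z_{ijr}$. It represents the probability that the silent run for $i$ pages $j$ by round $r$. The variables $\sigma_j$ and $b_{ijk}$ represent a common charge for cell $j$ and charges to individual users.

$$
\begin{aligned}
\text{Minimize}\quad&\sum_jc_j\Big(\sigma_j+\sum_{i:\,j\in\Gamma_i}\sum_{k\in\Gamma_i}p_{ik}b_{ijk}\Big)\\
\text{subject to}\quad&b_{ijk}+\sigma_j\ge z_{ijr}-z_{i,k,r-1}-\frac1{2d}&&\forall i,\ j,k\in\Gamma_i,\ 1\le r\le d,\\
&z_{ij0}=0,\quad z_{ijd}=1,\quad b_{ijk},\sigma_j\ge0.
\end{aligned}
$$

Denote the optimal value by LP. The following lemma is proved in Section 6.2.

**Lemma 6.1.** $\mathrm{LP}\le2\tau\,\mathrm{OPT}_d$.

**Step 2: Rounding with increasing thresholds.** An optimal solution gives each user its own timetable.

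> **TIMETABLE**
>
> 1. For $j\in\Gamma_i$, let $r_i(j)$ be the least $r\ge1$ with $z_{ijr}\ge r/d$.
> 2. In round $r$, page each unpaged cell $j$ with $r_i(j)=r$ for some missing user $i$.

**Theorem 6.2.** TIMETABLE *is a polynomial time $8d\tau$-approximation for Problem 3.*

*Proof.* Since $z_{ijd}=1$, user $i$ is found by round $r_i(\ell_i)\le d$. Cell $j$ is paged only if $r_i(j)\le r_i(\ell_i)$ for some user $i$ with $j\in\Gamma_i$.

Suppose $r=r_i(j)\le r_i(k)$. Then $z_{ijr}\ge r/d$ and $z_{i,k,r-1}\le(r-1)/d$, so $b_{ijk}+\sigma_j\ge1/(2d)$.

If $\sigma_j\ge1/(4d)$, the probability of paging $j$ is at most $1\le4d\sigma_j$. Otherwise every such pair $(i,k)$ has $b_{ijk}\ge1/(4d)$, and the union bound gives probability at most $4d\sum_{i,k}p_{ik}b_{ijk}$. The cost is thus at most $4d\,\mathrm{LP}$, and Lemma 6.1 applies. □

**Step 3: A nearly matching lower bound.** We use the following result of Guruswami, Sachdeva and Saket [11]. For every $d\ge4$ and $\epsilon>0$, minimum vertex cover in $d$-uniform $d$-partite hypergraphs, with the partition given, is NP-hard to approximate within $d/2-1+1/(2d)-\epsilon$. We allow the vertices to carry polynomially bounded positive integer weights. Section 6.3 transfers this bound.

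**Theorem 6.3.** *For every fixed $d\ge4$ and $\epsilon>0$, approximating $\mathrm{OPT}_d$ within $d/2-1+1/(2d)-\epsilon$ is NP-hard, even for unit costs.*

### 6.2 Proof of Lemma 6.1

The conditional probabilities of interest are now as small as $1/d$, and squaring them as in Lemma 5.5 would lose another factor of $d$. We use a tail bound instead.

**Lemma 6.4.** *Let $E_1,E_2,\dots$ be finitely many independent events of total probability $\pi\le2$. For any event $A$,*

$$\sum_i\Pr[A\cap E_i]\le\tau\Pr[A]+\frac{\pi}{2d}.$$

*Proof.* Let $Q$ count the events $E_i$ that occur. The left side is $\mathbb E[Q\mathbf 1_A]\le\tau\Pr[A]+\mathbb E[Q\,\mathbf 1[Q>\tau]]$. By independence,

$$\mathbb E[Q\,\mathbf 1[Q>\tau]]=\sum_i\Pr[E_i]\Pr[\text{at least }\tau\text{ other events occur}]\le\pi\,\frac{2^\tau}{\tau!}\le\frac\pi{2d}.\qquad\square$$

*Proof of Lemma 6.1.* Take an optimal policy and set

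$$z_{ijr}=\Pr[R_i(j)\le r],\qquad\sigma_j=\tau x_j,\qquad b_{ijk}=\max\Big(0,\ a_{ijk}-\frac1{2d}-\sigma_j\Big).$$

By Lemma 3.1,

$$a_{ijk}\ge\Pr[R_i(j)\le r\le R_i(k)]\ge z_{ijr}-z_{i,k,r-1}.$$

So this solution is feasible.

Fix $j$. For each user with $j\in\Gamma_i$, let $E_i$ be the event that $b_{ij\ell_i}>0$. These events are independent. Let $I$ be any set of these users with $\pi_I=\sum_{i\in I}\Pr[E_i]\le2$. Lemma 6.4, applied to the event that $j$ is paged, gives

$$\sum_{i\in I}\sum_kp_{ik}b_{ijk}\le\tau x_j+\frac{\pi_I}{2d}-\pi_I\Big(\frac1{2d}+\tau x_j\Big)=\tau x_j(1-\pi_I).\tag{6}$$

If $\sum_i\Pr[E_i]\ge1$, then some $I$ has $1\le\pi_I\le2$. The left side of (6) would be positive and the right side would not, a contradiction.

Hence (6) applies to all these users together, and $\sum_{i,k}p_{ik}b_{ijk}\le\tau x_j$. Cell $j$ contributes at most $2\tau c_jx_j$ to the objective. □

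### 6.3 Proof of Theorem 6.3

Let the hypergraph have parts $V_1,\dots,V_d$, a nonempty edge set $\mathcal E$, and no isolated vertices. Let the vertex weights be $\omega_v$, with total $\Omega$, and let $\kappa\ge1$ be the minimum weight of a cover. For a fixed $\delta\in(0,1)$, we construct an instance and an integer $N$ with

$$(1-\delta)^2N\kappa\le\mathrm{OPT}_d\le(1+\delta)N\kappa.\tag{7}$$

The theorem follows by taking $\delta$ small.

**The Construction:** Let

$$K=\big\lceil\max\big(3|\mathcal E|\Omega/\delta,\ 2d^2|\mathcal E|^2/\delta^3\big)\big\rceil,\qquad n_t=K^{2t-1},\qquad \theta_t=K^{-2t},\qquad N=n_d.$$

For each level $t=1,\dots,d$, divide $\{1,\dots,N\}$ into consecutive *groups* of size $n_t$. Each group is contained in one group of the next level.

There is one home cell. For every $v\in V_t$ and every group of level $t$, there is a *block* of $\omega_vn_t$ cells. The blocks of $v$ contain $\omega_vN$ cells in total.

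For every edge $e=(v_1,\dots,v_d)$ and every $u\in\{1,\dots,N\}$, there is a user $(e,u)$. Let $B_t(e,u)$ be the block of $v_t$ for the level-$t$ group containing $u$. For each $t$, with probability $\theta_t$ the user is in a uniformly random cell of $B_t(e,u)$. With the remaining probability it is at home. The instance has polynomial size for fixed $d$ and $\delta$.

**The Upper Bound:** In round one, page the home cell and all blocks of the vertices in a minimum cover. Each user then has at most $d-1$ blocks left. While a user is missing, page these blocks one per round, in increasing order of level.

After round one, a block of level $t$ is paged only if one of its at most $|\mathcal E|n_t$ users lies at level $t$ or higher. This has probability at most $2|\mathcal E|n_t\theta_t=2|\mathcal E|/K$. The cost is at most

$$1+N\kappa+2|\mathcal E|\Omega N/K\le(1+\delta)N\kappa.$$

**The Lower Bound:** Fix any policy. Call a block of level $t$ *early* if less than a $\delta$ fraction of it is unpaged after round $t$. For each index $u$, let $Z_u$ be the set of vertices whose block for the group containing $u$ is early. The number of paged cells is at least

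$$(1-\delta)\sum_{u=1}^N\sum_{v\in Z_u}\omega_v.\tag{8}$$

**Claim 6.5.** *For every edge $e$,*

$$\frac1N\sum_u\Pr[Z_u\cap e=\emptyset]\le d\sqrt{\frac2{\delta K}}.$$

By the claim and the choice of $K$, the expected number of indices $u$ for which $Z_u$ is a cover is at least $(1-\delta)N$. Then (8) gives the lower bound in (7). It remains to prove the claim.

*Proof of Claim 6.5.* We move the weight of each user from level to level by a change of measure. Each move has a small average effect, and no weight remains after round $d$.

For $0\le t\le d$, let $A_t(u)$ be the event that, for every level $s$, at least a $\delta$ fraction of $B_s(e,u)$ is unpaged after round $\min(s,t)$. These events decrease with $t$. The event $A_0(u)$ always holds, and $A_d(u)$ is the event $Z_u\cap e=\emptyset$.

Let $T_0(u)$ be the set of all cells. For $t\ge1$, let $T_t(u)$ be the part of $B_t(e,u)$ that is unpaged after round $t$. Write $\ell_u$ and $p_u$ for the location and distribution of user $(e,u)$. Define

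$$X_t(u)=\frac{\mathbf 1[\ell_u\in T_t(u)]}{p_u(T_t(u))}\quad\text{on }A_t(u),\qquad X_t(u)=0\quad\text{otherwise}.$$

Then $X_0(u)=1$, and $X_t(u)\le1/(\delta\theta_t)$ for $t\ge1$. Also $X_d(u)=0$, because every user is found by round $d$. For $t\ge1$, put

$$\Delta_t(u)=X_t(u)-\mathbf 1[A_t(u)]\,X_{t-1}(u).$$

Condition on the responses of rounds $1,\dots,t-1$, and let $U$ be the set of cells still unpaged. The responses determine the pages of round $t$, and hence $A_t(u)$, $T_t(u)$ and $T_{t-1}(u)$. Both of these sets lie in $U$. The locations remain independent, and each missing user has its own distribution conditioned on $U$.

If $(e,u)$ has been found or $A_t(u)$ fails, then $\Delta_t(u)=0$. Otherwise both terms of $\Delta_t(u)$ have conditional mean $1/p_u(U)$. The variables $\Delta_t(u)$ for different $u$ are therefore conditionally independent with mean zero.

In particular, $\mathbb E X_t(u)\le\mathbb E X_{t-1}(u)\le1$. Consequently

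$$\mathbb E[\Delta_t(u)^2]\le\mathbb E[X_t(u)^2]+\mathbb E[X_{t-1}(u)^2]\le\frac2{\delta\theta_t}.$$

For $t<d$ and any group $\gamma$ of level $t+1$, we have $|\gamma|\theta_t=K$. The Cauchy–Schwarz inequality gives

$$\mathbb E\Big|\sum_{u\in\gamma}\Delta_t(u)\Big|\le|\gamma|\sqrt{\frac2{\delta K}}.\tag{9}$$

Now let $M_t=\frac1N\sum_u\mathbb E\big[\mathbf 1[A_d(u)]X_t(u)\big]$. The claim concerns $M_0$, and we know that $M_d=0$. Since $A_d(u)\subseteq A_t(u)$,

$$M_t-M_{t-1}=\frac1N\sum_u\mathbb E\big[\mathbf 1[A_d(u)]\,\Delta_t(u)\big].$$

The variable $\Delta_t(u)$ vanishes outside $A_t(u)$. So for $t=d$ the difference is zero.

For $t<d$, we may replace $A_d(u)$ in this sum by the event that no block $B_s(e,u)$ with $s>t$ is early, since the two events agree on $A_t(u)$. The new event is the same for all $u$ in one group of level $t+1$. By (9), $|M_t-M_{t-1}|\le\sqrt{2/(\delta K)}$. Summing over $t$ proves the claim. □

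## 7 Conclusions

The oblivious conference call problem has a PTAS for any number of users and rounds, and has no FPTAS unless P = NP. The adaptive problem has a constant-factor approximation when there is no deadline, attained by paging one fixed set and then following a static list for each user. With a fixed deadline $d$, the best ratio is linear in $d$ up to a factor $O(\log d/\log\log d)$, unless P = NP. We have not determined the best constant for Problem 2, or whether this last factor is needed. An approximation scheme for oblivious policies with unequal costs also remains open.
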